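\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\uA}{\underline{A}}
\newcommand{\uP}{\underline{P}}
\newcommand{\uM}{\underline{M}}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Structure Theorem for Bredon Cohomology with Burnside Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for $RO(G)$-graded Bredon cohomology with coefficients in the Burnside Mackey functor $\uA$, and hence for all coefficients at once. For $G=C_p$ we classify the compact $H\uA$-modules over the integers. Each splits into explicit strings, bands, and torsion modules of order prime to $p$, and we give a complete set of invariants. The summands coming from a space satisfy an inequality, which up to suspension is the only restriction when the fixed set has no $p$-torsion or the dimension is at most $2p-3$. The $p$-adic classification extends to every finite group whose order is not divisible by $p^2$. For all other groups it is wild.
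\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Burnside Mackey functor $\uA$ is the universal coefficient system for $RO(G)$-graded Bredon cohomology. Every Mackey functor is a module over it, so a splitting of $X\wedge H\uA$ decomposes the cohomology of $X$ for all coefficients simultaneously. For $G=C_2$ and constant $\F_2$-coefficients, May \cite{M} showed that a finite complex splits into representation spheres and antipodal spheres. Dugger, Hazel, and May \cite{DHM} then classified all compact $H\underline{\F_2}$-modules. The introduction of \cite{M} asks for analogues with integer or Burnside coefficients, for $C_p$, and for other finite groups. Here we prove a structure theorem with Burnside coefficients and find the groups for which there is one.

Let $G=C_p$ for any prime $p$, and let $X$ be a finite based $G$-CW complex. We will show that
\[
X\wedge H\uA\;\simeq\;\Big(\bigvee_i S(w_i;\fa_i,\fa_i')\Big)\vee\Big(\bigvee_j B(u_j,\mu_j)\Big)\vee\Big(\bigvee_k \Sigma^{n_k}H\underline{T}_k\Big).
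\]
Each \dfn{string} $S(w;\fa,\fa')$ is a linear sequence $w$ of cells $S^n$ and $G_+\wedge S^n$, in which neighbors are joined by standard maps. It is twisted at its two ends by ideals of $\Z$ or of the cyclotomic integers. Each \dfn{band} $B(u,\mu)$ is a cyclic sequence of such cells, with an invertible matrix $\mu$ over $\F_p$ as its monodromy. The $\underline{T}_k$ are cyclic of order prime to $p$. The summands are unique apart from the twists, and we determine exactly how the twists can be changed. Theorem \ref{main} gives this classification for every compact $H\uA$-module.

Recent work would suggest that no such theorem exists. Grevstad and May \cite{GM} proved that over a field of characteristic $p$ the classification of compact modules is wild, both for the constant Mackey functor on $C_p$ with $p$ odd and for the Burnside functor on any nontrivial $p$-group. For $C_p$ this wildness disappears over the integers. The chains on a space are defined over the integers, so they split in the same way whatever coefficients are used afterwards.

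In \cite{M} the spheres that come from spaces have nonnegative weight. The analogue here is an inequality between the two maps that meet at each fixed cell (Theorem \ref{admissible}). We realize every string and band satisfying it, provided that the fixed set has no $p$-torsion or the cells span at most $2p-3$ dimensions (Theorem \ref{realize}). We leave open which of the remaining ones occur. One consequence is that for $C_2$-complexes such that $X$ and $X^{C_2}$ have torsion-free homology, the splitting into representation spheres and antipodal spheres holds with arbitrary coefficients.

Finally, let $G$ be any finite group. If $p^2$ does not divide $|G|$, then after completing at $p$ and enlarging the residue field, every compact $H\uA$-module is uniquely a wedge of strings and bands (Theorem \ref{general}). This applies at every prime to groups of squarefree order. If $p^2$ divides $|G|$, the classification is wild (Proposition \ref{wild}).

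The algebraic method comes from representation theory. We reduce to a matrix problem solved in \cite{NR,Bo}, following the treatment of nodal algebras by Burban and Drozd \cite{BD}. The resulting Theorem \ref{words} is a mixed characteristic form of their classification; see also Bennett-Tennenhaus \cite{BT}. We include its proof because the topological arguments use its individual steps. The passage from $\Z_p$ to $\Z$ is modeled on the genus theory of integral representations, as in Levy's work on rings such as $\Z[C_p]$ \cite{Le}. The appearance of Brauer trees in mod $p$ Mackey functors is due to Th\'evenaz and Webb \cite{TW}.

\subsection{Proof sketch}
A $C_p$-space has three classical chain complexes: those of the fixed set, of the orbit space, and of the orbit space with cyclotomic local coefficients. Over $\Z_p$, a complex of projective Mackey functors consists of three such complexes, glued together modulo $p$. Each of the three splits by a Smith normal form. The gluing maps can then be changed only by triangular matrices, and putting them in normal form produces the strings and bands. To return to $\Z$ we compute the determinants of the automorphisms of a sum of strings and bands. For a general group, the three complexes are replaced by one for each vertex of an enlarged Brauer tree.

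\subsection{Organization of the paper}
Section \ref{prelim} fixes notation. In Section \ref{strings} we define strings and bands, and in Section \ref{complexes} we prove the $p$-adic classification. The main theorem is in Section \ref{mainsec}. Section \ref{apps} applies it to spaces, and Section \ref{other} treats other finite groups.

\section{Preliminaries}\label{prelim}

For a finite $G$-set $S$, let $\uA_S$ be the Mackey functor represented by $S$. Thus $\uA=\uA_{G/G}$, and $\Hom(\uA_S,\uA_{S'})$ is free abelian on the isomorphism classes of transitive $G$-sets over $S\times S'$. The modules $S_+\wedge H\uA$ are compact generators, and the graded maps between them lie in degree zero. By \cite[Theorem 5.1.1]{SS}, the homotopy category of compact $H\uA$-modules is therefore equivalent to the homotopy category of bounded complexes of finitely generated projective Mackey functors. The same holds after extending scalars. We do not distinguish between these two categories. The module $X\wedge H\uA$ corresponds to the reduced cellular complex $C(X)$, which has one copy of $\uA_{G/H}$ for each cell of type $G/H$.

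For a compact module $C$, a Mackey functor $\uM$, and $V\in RO(G)$, we put
\[
H^V(C;\uM)=[C,\Sigma^VH\uM]_{H\uA}.
\]
For $C=C(X)$ this is the reduced Bredon cohomology of $X$.

\subsection{Mackey functors for $C_p$}
Let $G=C_p$ with generator $g$, and write $\uP=\uA_{G/e}$. Then $\End(\uP)=\Z[G]$. The groups $\Hom(\uP,\uA)$ and $\Hom(\uA,\uP)$ are infinite cyclic, generated by the projection $\epsilon$ and the transfer $\tr$. We have $\tr\circ\epsilon=N=\sum g^i$. The ring $\End(\uA)$ has basis $1$ and $T=\epsilon\circ\tr$, with $T^2=pT$. Put
\[
y=p-T,\qquad z=1-g.
\]
The composites $y\epsilon$, $\tr y$, $\epsilon z$, and $z\tr$ are zero.

Let $\zeta$ be a primitive $p$th root of unity. There are three additive functors $\Lambda_v$ to $R_v$-modules, indexed by symbols $v=\phi,o,\zeta$:
\[
\begin{array}{c|c|cc|l}
v&R_v&\Lambda_v\uA&\Lambda_v\uP&\text{on morphisms}\\ \hline
\phi&\Z&\Z&0&y\mapsto p\\
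o&\Z&\Z&\Z&\epsilon\mapsto1,\ \tr\mapsto p,\ y\mapsto 0,\ z\mapsto0\\
\zeta&\Z[\zeta]&0&\Z[\zeta]&z\mapsto1-\zeta
\end{array}
\]
They send $C(X)$ to $\tilde C_*(X^G)$, to $\tilde C_*(X/G)$, and to $C_*(X,X^G)\otimes_{\Z[G]}\Z[\zeta]$.

After inverting $p$, the maps $T/p$ and $N/p$ are idempotent and $\epsilon$ identifies their images. So the three functors identify Mackey functors over $\Z[1/p]$ with triples of modules over the Dedekind domains $R_v[1/p]$. In particular a finite $R_v$-module $E$ of order prime to $p$ determines a Mackey functor $E_v$. It has projective dimension at most one, since this holds locally at every prime.

\section{Strings and bands}\label{strings}

\subsection{Graph categories}
Fix a complete discrete valuation ring $W$ with residue field $k$. A \dfn{graph} consists of finitely many vertices, a finite cyclically ordered set of \dfn{half-edges} at each vertex, and a partition of the half-edges into \dfn{edges}. An edge is either a pair of half-edges at distinct vertices or a single half-edge, called a \dfn{leg}. Each vertex $v$ is given a discrete valuation ring $O_v$, finite over $W$, with residue field $k$ and uniformizer $\pi_v$.

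Write $\alpha^\ell$ for a path that moves $\ell\geq0$ steps along the cyclic order at a vertex. For half-edges $h,h'$ at $v$, let $\Hom(h,h')$ be the free $O_v$-module on the shortest path from $h$ to $h'$. Paths compose by concatenation, and a full circuit is $\pi_v$ times the identity. There are no nonzero maps between half-edges at different vertices. Every nonzero map is then a unit times $\alpha^\ell$ for a unique $\ell$, its \dfn{length}. The \dfn{residue} of a map $h\to h$ is its image in $k$. A map between distinct half-edges has residue zero.

The objects of the \dfn{graph category} are finite direct sums of edges. A map $e\to e'$ between edges is a matrix of maps between their half-edges. When $e=e'$ has two half-edges, we require the two diagonal entries to have the same residue.

\begin{example}\label{tree}
The finitely generated projective $C_p$-Mackey functors over $\Z_p$ form the graph category of
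\[
\phi\ \overset{\uA}{\rule[.5ex]{3em}{.4pt}}\ o\ \overset{\uP}{\rule[.5ex]{3em}{.4pt}}\ \zeta ,
\]
with $O_v=R_v\otimes\Z_p$ and uniformizers $p$, $p$, $1-\zeta$. Indeed, $(\Lambda_\phi,\Lambda_o)$ identifies $\End(\uA)$ with the pairs having the same image in $\F_p$, and $(\Lambda_o,\Lambda_\zeta)$ does the same for $\End(\uP)$. The path of length $\ell\geq1$ is $y^\ell$ at $\phi$ and $z^\ell$ at $\zeta$. At $o$ it is an alternating composite of $\ell$ maps $\epsilon$ and $\tr$.
\end{example}

\subsection{Words}
A \dfn{cell} is an edge placed in some degree $n\in\Z$. Its half-edges, in that degree, are its \dfn{ports}. A \dfn{link} is a path $\alpha^\ell$ with $\ell\geq1$ from a port in degree $n$, its \dfn{source}, to a port in degree $n-1$, its \dfn{target}. A \dfn{word} is a finite connected collection of cells and links in which every port lies on at most one link. Repeated cells are allowed. A cell has at most two ports, so a word is linear or cyclic. An unlinked port is called an \dfn{end}.

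A word defines a complex. Take the sum of its cells, with the sum of its links as differential. Two links at one cell use different half-edges, so $d^2=0$. If $w$ is linear we call this complex the \dfn{string} $S(w)$.

Suppose $w$ is cyclic and has no nontrivial automorphism, and let $\mu\in GL_m(k)$ be indecomposable under conjugation. Take $m$ copies of each cell and multiply one link by a lift of $\mu$ to $W$. This is the \dfn{band} $B(w,\mu)$. We view $\mu$ as the monodromy of a local system on the cycle $w$, and we identify two pairs $(w,\mu)$ when the words with local system are isomorphic.

\begin{example}\label{standard}
Let $G=C_p$ and let $\lambda$ be the rotation by $2\pi/p$. The usual cell structure on $S^{\infty\lambda}$ has complex
\[
\uA\xleftarrow{\epsilon}\uP\xleftarrow{z}\uP\xleftarrow{N}\uP\xleftarrow{z}\cdots.
\]
Deleting the first cell gives the complex of $S(\infty\lambda)_+$, up to a shift. Deleting the first two gives that of the quotient of $S(\infty\lambda)_+$ by its $0$-skeleton. We call these the three \dfn{standard complexes}. Their skeleta are strings.
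\end{example}

\begin{example}
The projective plane $\mathbb{CP}^2$ with complex conjugation gives the string
\[
\uP_2\xrightarrow{\epsilon}\uA_1\xleftarrow{y}\uA_2\xleftarrow{\epsilon}\uP_3\xleftarrow{z}\uP_4,
\]
where subscripts are degrees. The link $y$ records $H_1(\mathbb{RP}^2)$. The Moore space $S^n\cup_{p^a}e^{n+1}$ with trivial action is a band with two cells and $\mu=1$, since $p^a=y^a+T^a$. The cone of $N^a+\mu z^b$ on a wedge of $m$ copies of $G_+\wedge S^n$ is $p$-adically a band. So bands with arbitrary monodromy come from spaces.
\end{example}

\section{Complexes over a graph category}\label{complexes}

Call a complex \dfn{minimal} if every entry of its differential has residue zero. An entry with nonzero residue is invertible and can be cancelled, so every bounded complex is homotopy equivalent to a minimal one. Homotopic maps between minimal complexes have the same residues, and a map whose matrix of residues is invertible is itself invertible. Hence homotopy equivalent minimal complexes are isomorphic.

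We begin at a single vertex. An \dfn{elementary complex} is a single port, or two ports joined by a link.

\begin{lemma}\label{smith}
A bounded minimal complex of finite sums of half-edges at one vertex is a direct sum of elementary complexes.
\end{lemma}

\begin{proof}
If the differential is nonzero, choose a nonzero entry $a$ of least length. Every other entry in its row or column factors through $a$, so row and column operations clear those entries. Composites of nonzero maps at one vertex are nonzero. Thus $d^2=0$ forces all entries into the source of $a$, and out of its target, to vanish. After rescaling, $a$ splits off as an elementary complex, and we conclude by induction.
\end{proof}

The \dfn{type} of a port is $s_\ell$ if it is the source of a link of length $\ell$, is $t_\ell$ if it is the target of one, and is $\infty$ if it is unlinked. We order the types by
\[
s_1<s_2<\cdots<\infty<\cdots<t_2<t_1.
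\]

\begin{lemma}\label{order}
Let $x$ and $x'$ be ports of elementary complexes $E$ and $E'$, with the same half-edge and the same degree.
\begin{enumerate}
\item If the type of $x$ is greater than that of $x'$, every chain map $E\to E'$ has residue zero from $x$ to $x'$.
\item If the types are equal, then $E=E'$ and the chain maps are the scalars in $O_v$.
\item If the type of $x$ is less than that of $x'$, some chain map has residue $1$ from $x$ to $x'$ and no other nonzero residue.
\end{enumerate}
\end{lemma}

\begin{proof}
We ask when a unit $u\colon x\to x'$ extends to a chain map. For types $s_\ell$ and $s_{\ell'}$ we must solve $f\alpha^\ell=\alpha^{\ell'}u$. This is possible exactly when $\ell\leq\ell'$, and then $f=u\alpha^{\ell'-\ell}$. For types $t_\ell$ and $t_{\ell'}$ we must solve $u\alpha^\ell=\alpha^{\ell'}f$, which is possible exactly when $\ell\geq\ell'$, with $f=u\alpha^{\ell-\ell'}$. If $x'$ is a source and $x$ is not, then $du\neq0$ prevents an extension. If $x$ is a target and $x'$ is not, then $ud\neq0$ does. In the remaining cases $u$ extends by zero.
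\end{proof}

Next we state the matrix problem that we need. Suppose given finitely many pairs $(E_i,F_i)$ of finite totally ordered sets, all disjoint. Suppose also that some elements of their union are matched two by two, with matched elements belonging to different pairs. A \dfn{system} consists of finite-dimensional $k$-vector spaces $V_x$, identifications $V_x=V_{x'}$ for matched elements, and isomorphisms
\[
\theta_i\colon\bigoplus_{x\in E_i}V_x\longrightarrow\bigoplus_{x\in F_i}V_x .
\]
Two systems are \dfn{equivalent} if they differ by isomorphisms of the sources and targets that are block triangular for the given orders and have equal diagonal blocks at matched elements.

A \dfn{diagram} is a finite connected collection of nodes, each labeled by an element of some $E_i\times F_i$. Every occurrence of a matched element is joined to exactly one occurrence of its partner, and there are no other joins. A diagram is thus linear or cyclic. A local system on a diagram defines a system: $V_x$ is the sum of the stalks at the nodes where $x$ occurs, $\theta_i$ is the identity on each stalk, and the identifications are given by transport along the joins.

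The following is the classification of representations of a bunch of chains, restricted to invertible matrices. It holds over any field.

\begin{thm}[\cite{NR,Bo}]\label{chains}
Every system is equivalent to a direct sum of systems defined by indecomposable local systems on linear diagrams and on cyclic diagrams without nontrivial automorphisms. The diagrams with their local systems are unique up to order and isomorphism.
\end{thm}

\begin{thm}\label{words}
Every bounded complex over a graph category is homotopy equivalent to a finite direct sum of strings and bands. The linear words $w$ and the pairs $(w,\mu)$ that occur are unique, with their multiplicities. Strings and bands have local endomorphism rings in the homotopy category.
\end{thm}

\begin{proof}
It suffices to classify minimal complexes $C$ up to isomorphism. Taking the half-edges at $v$ gives a minimal complex $C_v$ for each vertex. Let $\bar C_{h,n}$ be the $k$-vector space with a basis vector for each copy of $h$ in degree $n$. Maps act on these spaces through their residues. For each edge $\{h,h'\}$ and each $n$ we have an isomorphism $\theta\colon\bar C_{h,n}\to\bar C_{h',n}$.

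By the definition of the graph category, a chain map is exactly a family of chain maps at the vertices whose residues commute with the $\theta$. Conversely, any family of minimal complexes $C_v$ and isomorphisms $\theta$ comes from a minimal complex. To see this, change bases so that each $\theta$ is the identity, and note that the differentials have residue zero.

Split each $C_v$ by Lemma \ref{smith}. Then $\bar C_{h,n}$ is a direct sum of subspaces indexed by types, and links identify these subspaces in pairs. By Lemma \ref{order}, the maps induced by isomorphisms at $v$ are exactly the invertible block triangular maps with equal diagonal blocks at linked types.

Thus isomorphism classes of minimal complexes correspond to equivalence classes of systems, compatibly with direct sums. There is a pair $(E_i,F_i)$ for each edge and degree, consisting of the types at its two ports, and links define the matching. For a leg we let $F_i$ be a single unmatched element, so that $\theta_i$ carries no information. Any given complexes involve only finitely many degrees and types. The nodes of a diagram are now cells and its joins are links, so the first two statements follow from Theorem \ref{chains}.

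Uniqueness implies that strings and bands are indecomposable. Their endomorphism rings are finite over the complete ring $W$ and idempotents split, so these rings are local.
\end{proof}

\section{The main theorem}\label{mainsec}

Let $G=C_p$. The paths in Example \ref{tree} are defined over $\Z$, so each string $S(w)$ is defined over $\Z$. For a band, lift $\mu$ to an integer matrix. The resulting complex has finite homology, and we let $B(w,\mu)$ denote its $p$-primary summand.

A string has two ends. An end at the vertex $v$ in degree $n$ is said to lie at the \dfn{node} $(v,n)$. Define the \dfn{sign} of a node by
\[
\sigma(\phi,n)=\sigma(\zeta,n)=(-1)^n,\qquad\sigma(o,n)=(-1)^{n+1}.
\]
The two ports of a cell have opposite signs, and so do the two ports of a link. Hence the two ends of a string have opposite signs.

Links become isomorphisms after inverting $p$. So $S(w)[1/p]$ is the sum of one module $\Sigma^nR_v[1/p]$ for each end. A nonzero ideal $\fa\subseteq R_v$ prime to $p$ therefore gives a map $S(w)\to\Sigma^n(R_v/\fa)_v$. Choose such ideals $\fa,\fa'$ at the two ends. The \dfn{twisted string} $S(w;\fa,\fa')$ is the fiber of the resulting map to the sum of the two quotients. For example, the twists of the one-cell string $\uA$ are the invertible Mackey functors that occur in \cite{Lw}.

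Given a wedge of twisted strings, form its \dfn{end graph} by joining the nodes at the two ends of each string. Suppose a component $K$ of this graph contains no node $(\zeta,n)$. Then every twist in $K$ is an ideal $(d)\subseteq\Z$, and we put
\[
\delta_K=\prod d^{\,\sigma(v,n)}\in\F_p^\times/\{\pm1\},
\]
where the product is over the ends in $K$.

\begin{thm}\label{main}
Let $G=C_p$. Every compact $H\uA$-module is a finite wedge of twisted strings, bands, and modules $\Sigma^nH(R_v/\mathfrak q^j)_v$, where $\mathfrak q$ is a maximal ideal of $R_v$ not containing $p$. Two such wedges are equivalent if and only if the following hold.
\begin{enumerate}
\item They have the same linear words, the same bands, and the same torsion modules, with multiplicities.
\item For each $n$, the products of their twists at $(\zeta,n)$ agree in the ideal class group of $\Z[\zeta]$.
\item The invariants $\delta_K$ agree for each component $K$ of the end graph that contains no node $(\zeta,n)$.
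\end{enumerate}
\end{thm}

\begin{proof}
For a compact module $C$, write $\hat C=C\otimes\Z_p$ and $C'=C[1/p]$. Theorem \ref{words} classifies $\hat C$. Since each $R_v[1/p]$ is a Dedekind domain, $C'$ is determined by the modules $H_n(\Lambda_vC')$. Each is the sum of a torsion module and a projective module $L_{v,n}$. The rank of $L_{v,n}$ is the number of ends of $\hat C$ at $(v,n)$. The module $L_{v,n}$ is free unless $v=\zeta$, in which case it also has a Steinitz class. That class lies in the class group of $\Z[\zeta]$, because $1-\zeta$ generates the prime over $p$.

It follows that for every $C$ there is a wedge $D$ of the stated form with $\hat D\simeq\hat C$ and $D'\simeq C'$. It also follows that (1) and (2) hold exactly when two wedges agree after completion and after inverting $p$. It remains to compare modules $C$ and $D$ for which there are equivalences $f\colon\hat C\to\hat D$ and $f'\colon C'\to D'$.

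Over $\Q_p$ these give an element
\[
u=f'^{-1}f\in\Gamma=\prod_{(v,n)}GL(L_{v,n}\otimes\Q_p).
\]
The group $[C,D]$ is finitely generated, so it is the pullback of $[\hat C,\hat D]$ and $[C',D']$ over $[C,D]\otimes\Q_p$. Hence $C\simeq D$ if and only if $u\in\Gamma'U$, where $\Gamma'$ and $U$ are the images of $\Aut(C')$ and $\Aut(\hat C)$ in $\Gamma$.

The subgroup $U$ is open, since it contains the image of $1+p\End(\hat C)$. The subgroup $\Gamma'$ is $\prod GL(L_{v,n})$. Moreover $SL(L_{v,n})$ is dense in $SL(L_{v,n}\otimes\Q_p)$. Indeed, the latter is generated by elementary matrices, and every nonzero fractional ideal of $R_v[1/p]$ is dense in $R_v\otimes\Q_p$. Therefore the double cosets $\Gamma'\backslash\Gamma/U$ are detected by determinants, and form the group
\[
\Delta=\Big(\prod_{(v,n)}(R_v\otimes\Q_p)^\times/R_v[1/p]^\times\Big)\Big/\det U.
\]
Here the product is over the nodes of the end graph.

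We now compute $\det U$. Multiplying one end by a unit of residue $1$, and fixing every other port, is an automorphism of $\hat C$. So $\det U$ contains all tuples of units of residue $1$. Multiplying one string by a scalar $t\in\Z_p^\times$ has determinant $t$ at the nodes of its two ends.

These elements generate $\det U$. The summands of $\hat C$ have local endomorphism rings, so Gaussian elimination writes any automorphism as a product of elementary matrices and automorphisms of single summands. Elementary matrices have determinant $1$, and bands are rationally trivial. The two ends of a string lie at different nodes, and an automorphism acts at each by a unit. The residues of these two units agree, because a local ring has at most one homomorphism to $\F_p$.

Modulo units of residue $1$, a node $(\phi,n)$ or $(o,n)$ contributes $\F_p^\times/\{\pm1\}$ to $\Delta$. A node $(\zeta,n)$ contributes nothing, because the units $(1-\zeta^a)/(1-\zeta)$ represent all of $\F_p^\times$. Each string imposes the relation that $(t,t)$ at its two ends is trivial, and those ends have opposite signs. So a component containing a node $(\zeta,n)$ contributes nothing. Any other component contributes one copy of $\F_p^\times/\{\pm1\}$, detected by the product of the determinants raised to the signs $\sigma(v,n)$.

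Finally, multiply one twist of $D$ at a node $(\phi,n)$ or $(o,n)$ by an integer $d$ prime to $p$. This leaves $\hat D$ unchanged and replaces $L_{v,n}$ by a sublattice of index $|d|$. Choosing a basis of the sublattice changes $\det u$ at that node by $d^{-1}$. By twisting one end in each component we can therefore make the class of $u$ in $\Delta$ trivial, which proves that $C$ is a wedge of the stated form. The same computation shows that for two wedges satisfying (1) and (2), the class of $u$ is given by the ratios of their invariants $\delta_K$.
\end{proof}

\begin{cor}
Let $X$ be a finite based $C_p$-CW complex, and let $C_1,\dots,C_r$ be the summands of $X\wedge H\uA$ given by Theorem \ref{main}. For every Mackey functor $\uM$ there is an isomorphism of $RO(C_p)$-graded groups
\[
\tilde H^\star(X;\uM)\cong\bigoplus_iH^\star(C_i;\uM),
\]
natural in $\uM$. If $\uM$ is a Green functor, it is an isomorphism of modules over $H^\star(pt;\uM)$.
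\end{cor}

\begin{proof}
Apply $H\uA$-module maps into $\Sigma^VH\uM$ to the splitting.
\end{proof}

\section{Applications}\label{apps}

We continue with $G=C_p$ and ask which strings and bands come from spaces.

\subsection{The summands of a space}
Define $2s_\ell=s_{2\ell}$, $2t_\ell=t_{2\ell}$, and $2\infty=\infty$. An $\uA$-cell $c$ has a type $c_\phi$ at its $\phi$-port and a type $c_o$ at its $o$-port. We call a word \dfn{admissible} if
\[
2c_\phi<c_o\qquad\text{for every $\uA$-cell $c$.}
\]
For example, the string of $S^{k\lambda}$ is admissible for $k>0$. Its dual is not.

\begin{thm}\label{admissible}
Let $X$ be a finite based $C_p$-CW complex. Every string or band in $X\wedge H\uA$ has its cells in degrees between $0$ and $\dim X$. Either it is admissible, or its word and monodromy are those of $S^n$ or of $S^n\cup_{p^a}e^{n+1}$ with trivial action.
\end{thm}

\begin{proof}
Let $D$ be a sum of strings and bands equivalent to $C(X)\otimes\Z_p$. Place the monodromy of each band on a link at $o$. Since $D$ is minimal, it is a summand of the cellular complex, and this proves the first statement.

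We have $C(X^G)=\uA\otimes\Lambda_\phi C(X)$. So the inclusion of the fixed set gives a chain map $j\colon\uA\otimes\Lambda_\phi D\to D$ with $\Lambda_\phi j$ homotopic to the identity. Both complexes are minimal, so the matrix of residues of $j$ on the $\uA$-cells is the identity.

At $o$, multiplication by $p^a$ is a path of length $2a$. Thus the $o$-port of a cell $c$ has type $2c_\phi$ in the source of $j$ and type $c_o$ in the target. Lemma \ref{order}(1) gives $2c_\phi\leq c_o$.

Suppose equality holds. If both types are $\infty$, then $c$ is the whole word. Otherwise Lemma \ref{order}(2) shows that $j$ has a nonzero residue from the neighbor of $c$ at $\phi$ to its neighbor at $o$. Since the matrix of residues is the identity, these neighbors coincide. The word is then a cycle with two cells, and the equation $dj=jd$ gives $\mu=1$. This is the Moore space.
\end{proof}

\begin{thm}\label{realize}
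Let $C$ be an admissible string or band. Assume that
\begin{enumerate}
\item $C$ has no link at $\phi$, or
\item the degrees of its cells differ by at most $2p-3$.
\end{enumerate}
Then some suspension of $C\otimes\Z_p$ is equivalent to $C(X)\otimes\Z_p$ for a finite based $C_p$-CW complex $X$.
\end{thm}

\begin{proof}
Suspend so that all cells lie in large degrees.

Assume (1). Admissibility says that every $\uA$-cell is the target of a link from a $\uP$-cell. Call a maximal directed sequence of links $e_r\to\cdots\to e_0$ a \dfn{run}. Distinct runs share only first or last cells, and an $\uA$-cell can only be the cell $e_0$. The links of a run alternate between $o$ and $\zeta$. Hence the link out of $e_i$ is $c_i\partial_i$, where $c_i$ is a power of $p$ or of $z$, and $\partial_i$ is the differential of a suspension $E$ of one of the standard complexes of Example \ref{standard}.

Let $E^{(i)}$ consist of the first $i+1$ cells of $E$. We can add maps out of $E^{(i)}$, since it is a suspension. We can also precompose them with $g$, since $G$ is abelian. So a map $f$ out of $E^{(i)}$ and an element $c\in\Z[G]$ give a cellular map $cf$. Start with $X_0=E^{(0)}$ and the identity map $f_0$. Define $X_i$ to be the pushout of
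\[
X_{i-1}\xleftarrow{\ c_if_{i-1}\ }E^{(i-1)}\hookrightarrow E^{(i)},
\]
and let $f_i\colon E^{(i)}\to X_i$ be the canonical map. Each $f_i$ is the identity on top cells, so the new cell of $X_i$ has boundary $c_i\partial_i$. Thus $X_r$ realizes the run.

Now take the complexes $X_{r-1}$ for all the runs, and identify their bottom cells whenever two runs share $e_0$. Attach each top cell $e_r$ by the sum of its attaching maps in the one or two runs containing it. For a band, use $m$ copies of each complex and multiply one of these attaching maps by an integer lift of $\mu$. The result realizes $C$.

Assume (2), and work over $\Z_{(p)}$. Admissibility and Lemma \ref{order}(3) give a map at $o$ from $\uA\otimes\Lambda_\phi C$ to $C$ whose residues on the $\uA$-cells form the identity matrix. Together with the identity at $\phi$, this defines a chain map $j$. Cancelling the $\uA$-cells in the cone of $j$ leaves a complex of $\uP$-cells. So $C$ is equivalent to a complex obtained from $\uA\otimes\Lambda_\phi C$ by attaching $\uP$-cells. If the cells of $C$ lie in degrees $n$ through $n+2p-3$, these $\uP$-cells lie in degrees $n$ through $n+2p-2$.

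Realize $\Lambda_\phi C$ by a wedge of spheres and Moore spaces with trivial action, and attach the free cells in order of dimension. The boundary of a free $(i+1)$-cell is a class in $H_i(Y;\Z_{(p)})$, where $Y$ is the underlying $i$-skeleton already built. The space $Y$ is $(n-1)$-connected and $i\leq n+2p-3$. The first $p$-torsion in the stable stems is in degree $2p-3$, so the Hurewicz map for $Y$ is $p$-locally surjective in degree $i$. After rescaling the cell by a $p$-local unit, we can therefore attach it with the required boundary.
\end{proof}

\subsection{Spaces without torsion}
In the absence of torsion the list of summands is short.

\begin{cor}
Let $X$ be a finite based $C_p$-CW complex such that $H_*(X;\Z)$ and $H_*(X^G;\Z)$ are torsion-free. Then $X\wedge H\uA$ is a wedge of twists of shifted skeleta of the three standard complexes. For $p=2$ this reads
\[
X\wedge H\uA\simeq\Big(\bigvee_iS^{a_i+b_i\sigma}\ \vee\ \bigvee_jS^{r_j+\varepsilon_j\sigma}\wedge {S^{n_j}_a}_+\Big)\wedge H\uA,
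\]
where $\sigma$ now denotes the sign representation, $S^n_a$ is the antipodal sphere, $a_i,b_i\geq0$, and $\varepsilon_j\in\{0,1\}$.
\end{cor}

\begin{proof}
There are no torsion summands, since $H_*(\Lambda_oC(X))[1/p]$ and $H_*(\Lambda_\zeta C(X))[1/p]$ are summands of $H_*(X)[1/p]$. There are no links at $\phi$, since $H_*(X^G)$ has no $p$-torsion. By Theorem \ref{admissible}, every word is a single cell or is made of runs as in the previous proof.

The underlying chain complex of each word has torsion-free $p$-adic homology. So its differential has the same rank modulo $p$ as it does rationally. Rationally, each link at $o$ contributes $1$ to this rank and each link at $\zeta$ contributes $p-1$. Modulo $p$, a link with $c_i\neq1$ has smaller rank. Two links out of one $\uP$-cell both kill $N$ modulo $p$, and two links into one $\uP$-cell both land in the ideal $(z)$ modulo $p$. In either case their combined rank is less than $p$. The same estimates apply to each of the $m$ copies in a band. None of these situations can therefore occur, and each word is a single run with every $c_i=1$.

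For $p=2$ all twists are trivial by Theorem \ref{main}. Smashing a free complex with $S^\sigma$ suspends it and replaces $g$ by $-g$, which interchanges $z$ and $N$. This identifies the skeleta of the third standard complex.
\end{proof}

\begin{remark}
Suppose in addition that $H_*(X)$ and $H_*(X^G)$ lie in even degrees and that $G$ acts trivially on $H_*(X)$. Inspecting the top and bottom homology of the skeleta shows that only twists of the spheres $S^{2n+k\lambda}$ remain. Ferland and Lewis \cite{FL} proved a freeness theorem for complexes built from even-dimensional representation cells. Here no such cell structure is assumed.
\end{remark}

\section{Other finite groups}\label{other}

Let $k=\overline{\F}_p$ and let $W$ be its ring of Witt vectors. This ring is faithfully flat over $\Z_{(p)}$. A \dfn{$p$-permutation lattice} is a summand of a finitely generated permutation $W[G]$-module. Assume that $p^2$ does not divide $|G|$. We use three known results.

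\begin{enumerate}
\item[(a)] (Th\'evenaz--Webb \cite[Sections 9 and 10]{TW}.) The category of Mackey functors over $W$ is a product, indexed by conjugacy classes of subgroups $J$ with no quotient of order $p$. The factor for $J$ is equivalent to the factor for the trivial subgroup of $N_G(J)/J$. The factor for the trivial subgroup has as projective generators the $\uA_{G/Q}\otimes W$ with $Q$ a $p$-subgroup.

\item[(b)] (Green \cite{Gr}, Roggenkamp \cite{R1,R2}.) The projective $W[G]$-lattices form a graph category. A block of defect zero contributes one vertex with a leg. A block of defect one contributes its Brauer tree, with $O_v=W$ except that an exceptional vertex carries a totally ramified extension. The half-edges $h$ of these trees correspond to lattices $L_h$, with $\Hom(L_h,L_{h'})=\Hom(h,h')$. The projective lattice for an edge $\{h,h'\}$ is the pullback of $L_h$ and $L_{h'}$ over their common simple quotient. The $L_h$ are all the nonprojective indecomposable lattices.

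\item[(c)] (Brou\'e \cite{Br}.) Let $S$ be a Sylow subgroup of order $p$ and let $\bar N=N_G(S)/S$. The Brauer quotient $L\mapsto L(S)$ is an additive functor with $(WY)(S)=k[Y^S]$ for a $G$-set $Y$. It kills projectives and gives a bijection from nonprojective indecomposable $p$-permutation lattices to simple $k[\bar N]$-modules.
\end{enumerate}

Form a graph $\mathcal T(G)$ from the graph in (b) as follows. Whenever $L_h$ is a $p$-permutation lattice, insert a half-edge $h^*$ immediately after $h$ in the cyclic order. Join $h^*$ to a new vertex that has a single half-edge and the ring $W$.

\begin{thm}\label{general}
Suppose $p^2$ does not divide $|G|$. The finitely generated projective Mackey functors over $W$ form the graph category of
\[
\coprod_{(J)}\mathcal T(N_G(J)/J),
\]
with $J$ as in (a). Hence every compact $H(\uA\otimes W)$-module is uniquely a finite wedge of strings and bands. In particular this holds for $X\wedge H(\uA\otimes W)$ when $X$ is a finite based $G$-CW complex.
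\end{thm}

\begin{proof}
By (a) it suffices to treat the factor for $J=1$. If $p$ does not divide $|G|$, this is the category of $W[G]$-modules and (b) applies. Otherwise let $\mathcal C$ be the category of triples consisting of a $p$-permutation lattice $L$, a $W[\bar N]$-lattice $L'$, and an isomorphism $L(S)\cong L'/p$. Morphisms are compatible pairs of maps.

Let $Y$ and $Y'$ be disjoint unions of copies of $G/e$ and $G/S$. Linearizing a span and its $S$-fixed points gives a map
\[
\Hom(\uA_Y,\uA_{Y'})\otimes W\longrightarrow\Hom_G(WY,WY')\times\Hom_{\bar N}(WY^S,WY'^S)
\]
that respects composition. The first factor on the right has a basis indexed by the orbits in $Y\times Y'$. The second has a basis indexed by the nonfree orbits, since $\bar N$ acts transitively on $(G/S)^S$. A free orbit supports one basis element on the left, which maps to $(1,0)$. A nonfree orbit supports two, namely $G/S$ and $G/e$, which map to $(1,1)$ and $(p,0)$. So the map is injective, and its image consists of the compatible pairs. We obtain a fully faithful functor to $\mathcal C$.

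The order of $\bar N$ is prime to $p$, so $W[\bar N]$ is a product of matrix rings over $W$. It follows that a triple is determined up to isomorphism by $L$. Every $p$-permutation lattice is a summand of some $WY$, and idempotents split in $\mathcal C$. Thus $\mathcal C$ is the category of finitely generated projectives in our factor.

By (b), its indecomposable objects correspond to the projective lattices and to certain lattices $L_h$. Let $P_e$ be the projective lattice for an edge $e$ of a Brauer tree. Maps $P_e\to L_h$ are arbitrary maps from the half-edges of $e$ to $h$. The pullback description of $P_e$ shows that maps $L_h\to P_e$ are the maps from $h$ to the half-edges of $e$ that have residue zero. These are precisely the maps obtained by letting $L_h$ be a new half-edge $h^*$ just after $h$. The step $h\to h^*$ is the identity of $L_h$, and the step out of $h^*$ is the former step out of $h$. The maps between two lattices $L_h$ and $L_{h'}$ are likewise the maps from $h^*$ to $h'^*$.

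By (c), the second components of these triples are pairwise nonisomorphic, with simple reductions and endomorphism ring $W$. They therefore affect only the endomorphisms of the triple belonging to $L_h$. These are the pairs in $O_v\times W$ with equal residues. This joins $h^*$ to a new vertex, and identifies $\mathcal C$ with the graph category of $\mathcal T(G)$. Theorem \ref{words} completes the proof.
\end{proof}

\begin{example}
For $G=C_p$ we recover the graph of Example \ref{tree}. For the symmetric group on three letters and $p=3$, the Brauer tree is a line with two edges. The trivial and sign lattices add one edge at each end, giving a line with four edges. The subgroups $J$ of orders $2$ and $6$ each contribute a leg.
\end{example}

The hypothesis on $|G|$ cannot be removed. Up to a bounded ambiguity, a classification for any other group would contain a wild problem.

\begin{prop}\label{wild}
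Suppose $G$ has a subgroup $Q$ of order $p^2$. Then the finite length $W[Q]$-modules are wild. Assign to such a module the complex of free $G$-cells induced from its minimal presentation. Among indecomposable modules whose presentations have a given rank, at most $[G:Q]$ isomorphism classes give equivalent $H(\uA\otimes W)$-modules.
\end{prop}

\begin{proof}
If $Q$ is cyclic, then $W[Q]$ surjects onto $W[x]/(x^2,p^2x,p^3)$. Otherwise it surjects onto $W[x_1,x_2]/(p,x_1,x_2)^2$. These are a Drozd ring and an artinian triad, and both are finite-length wild by Klingler and Levy \cite{KL}.

The minimal presentation $C$ of an indecomposable module is an indecomposable complex that determines the module. It is a summand of $\operatorname{Res}^G_Q\operatorname{Ind}^G_QC$, whose rank is $[G:Q]$ times that of $C$. By the Krull--Schmidt theorem, at most $[G:Q]$ nonisomorphic presentations of this rank can be summands of that complex.
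\end{proof}

\end{document}
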